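\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathrm e}
\newcommand{\ov}{\overline}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\title{\bf On a short construction of the crystal ground state\\
in the Schr\"odinger--Poisson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Komech's theorems on the existence of a periodic
ground state for 1D, 2D and 3D lattices of smeared ions in $\R^3$.
One argument covers all three cases.

The potential is defined by a single absolutely convergent Fourier integral.
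The Schr\"odinger equation is obtained by rotating the minimizer in the plane
of two test functions. This variation conserves the charge and is compactly
supported, so it does not meet the infrared divergence of the Coulomb energy.

For 1D lattices the proof also gives the bound $C\sqrt{\log(2+|x|)}$ for the
potential, which Komech anticipated. For nonnegative ion densities his
infrared conditions can be dropped.
\end{abstract}

\section{Introduction}

Let $\Gamma\subset\R^3$ be the lattice generated by $d$ linearly independent
vectors, $d=1,2,3$, and let $T:=\R^3/\Gamma$ be its cell. The cell is unbounded
if $d<3$. It contains $N$ ions with positions $\ov x=(x_1,\dots,x_N)\in T^N$.
Their periodized charge densities $\mu_j$ are real functions, of any sign,
subject to
\begin{equation}\label{C1}
\mbox{\bf Condition I.}\qquad \mu_j\in L^1(T)\cap L^2(T),\qquad j=1,\dots,N.
\end{equation}
We write $e<0$ and ${\rm m}$ for the charge and mass of the electron, and put
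$\kappa:=\hbar^2/(2{\rm m})$. As in \cite{K}, it is assumed throughout that
\begin{equation}\label{stand}
Z:=\frac1{|e|}\sum_{j=1}^N\int_T\mu_j\,dx>0,
\qquad\mbox{and that $N=1$ if $d<3$.}
\end{equation}
The stationary Schr\"odinger--Poisson system for the electron field $\psi^0$,
the potential $\phi^0$ and the positions $\ov x^0$ is
\begin{align}
\hbar\omega^0\psi^0&=-\kappa\Delta\psi^0+e\phi^0\psi^0,\label{S}\\
-\Delta\phi^0&=\rho^0:=\sum_{j=1}^N\mu_j(\cdot-x^0_j)+e|\psi^0|^2,\label{P}\\
0&=\int_T\nabla\phi^0(x)\,\mu_j(x-x^0_j)\,dx,\qquad j=1,\dots,N,\label{F}
\end{align}
with distributional derivatives. A ground state is a solution with real
$\phi^0$ and $\omega^0$ which has the least energy per cell among the
configurations satisfying the neutrality condition
\begin{equation}\label{neu}
\int_T|\psi|^2dx=Z.
\end{equation}

Komech \cite{K} proved that a ground state exists for $d=3$, and also for
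$d=2,1$ under the infrared condition \eqref{C2} below. In the last two cases he
showed that $\phi^0$ grows at most like the square root of the distance from
the lattice. Our Theorems \ref{t3} and \ref{t21} contain these three results
in full.

\smallskip

We keep the energy of \cite{K}, and also its argument for the existence of a
minimizer: the energy is weakly lower semicontinuous, and a charge of finite
Coulomb energy is neutral. Most of the work in \cite{K} goes into the passage
from the minimizer to the equations. We replace that part as follows.

\smallskip

I. In \cite{K} the potential for $d<3$ is assembled from a high frequency part
and a contour integral of the low frequency field. Its bound for $d=1$ needs a
further argument with averages over discs. We use instead the formula
\[
\phi^0(x)=\int(\ex^{-ipx}-1)\,\frac{\hat\rho^0(p)}{p^2}\,dp .
\]
The Cauchy--Schwarz inequality gives both its convergence and the growth
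bounds, and Fubini's theorem relates it to the energy.

\smallskip

II. The variations in \cite{K} are obtained by normalizing $\psi^0+\ve\tau$,
where $\tau$ is a test function. Normalization changes the charge in the whole
unbounded cell, and the resulting remainder requires an infrared analysis. We
use $\ex^{tA}\psi^0$, where $A$ generates the rotations in the plane of two test
functions. Then \eqref{neu} is preserved, nothing changes outside a compact
set, and there is no such remainder.

\smallskip

III. The rotations act in $L^2$ regarded as a real Hilbert space. They yield
\eqref{S} directly, with an explicit real $\omega^0$. So the cutoff argument
used in \cite{K} to prove that $\omega^0\in\R$ is not needed.

\smallskip

Apart from elementary integration and Hilbert space theory, we use only
Plancherel's theorem, the Sobolev embedding $H^1(T)\subset L^4(T)$, and the
compactness of the embedding $H^1(T)\subset L^2_\loc(T)$; see \cite{AF} for the
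embeddings.

\medskip

We turn to earlier work. The results of \cite{K} are presented again by Komech
and Kopylova in \cite{KK}. Periodic Hartree models with $d=3$ were studied by
Catto, Le Bris and Lions \cite{CLL}. Blanc and Le Bris \cite{BL} treated
polymers and thin films in the Thomas--Fermi--von Weizs\"acker theory, and Cao
\cite{Cao} treated periodic wires in the reduced Hartree--Fock theory.

The constructions closest to our potential concern homogeneous materials.
For slabs, Gontier, Lahbabi and Maichine \cite{GLM} integrate the density twice
and normalize the potential to vanish at the origin. For wires, Bensiali,
Lahbabi, Maichine and Mirinioui \cite{BLMM} use a Riesz kernel with a subtracted
term, and deduce the Poisson equation from an identity of the type \eqref{pair},
as we do.

The two devices in I and II are themselves classical. Subtracting $1$ from the
exponential is the usual way to write the potential kernel of a recurrent
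random walk \cite{Sp}. The variations $\ex^{tA}$ are the orbital rotations of
quantum chemistry \cite{HJO}, and restoring a constraint by a second test
function goes back to the multiplier rule for isoperimetric problems. Our
contribution is to use them to remove the infrared difficulties of this problem.

\medskip

Section 2 constructs the ground state for every $d$, assuming only that the
energy is not identically infinite. Sections 3 and 4 check this assumption
under the hypotheses of \cite{K}. The Appendix, which is not needed for these
results, checks it for all nonnegative ion densities.

\section{Lattice of any dimension}

We regard $L^2=L^2(T,\mathbb C)$ as a \emph{real} Hilbert space, with
$\langle f,g\rangle:=\rRe\int_Tf\ov g\,dx$ and the norm $\|\cdot\|$. The same
brackets are used whenever $f\ov g$ is integrable.

Choose orthonormal coordinates in which $T=(\R^d/\Gamma)\times\R^{3-d}$.
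For $x\in T$, let $y\in\R^{3-d}$ be its second component, and let $|x|$ be its
distance from $0$. Denote by
$\Gamma^*:=\{k\in\R^d:k\Gamma\subset2\pi\Z\}$ the dual lattice, and set
\begin{equation}\label{FT}
\hat f(p):=\int_T\ex^{ipx}f(x)\,dx,\qquad
p=(k,\xi)\in\Sigma:=\Gamma^*\times\R^{3-d}.
\end{equation}
Let $dp$ be the product of the counting and Lebesgue measures, scaled so that
$\int_\Sigma|\hat f|^2dp=\|f\|^2$. Fix $r\in(0,1)$ so small that $k=0$ on the
ball $B:=\{p\in\Sigma:|p|<r\}$. Then
\begin{equation}\label{two}
\int_B\frac{dp}{p^2}=\infty,\qquad\quad
\int_{\Sigma\setminus B}\frac{dp}{|p|^4}<\infty .
\end{equation}
Indeed, $B$ is a disc, an interval, or the atom $\{0\}$, while the set
$\{|p|\le R\}$ has measure $O(R^3)$ as $R\to\infty$.

\subsection{Energy per cell}

For real $f\in L^2$ define
\begin{equation}\label{D}
D(f):=\int_\Sigma\frac{|\hat f(p)|^2}{p^2}\,dp
=\sup_{\ve>0}\int_\Sigma\frac{|\hat f(p)|^2}{p^2+\ve}\,dp\in[0,\infty].
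\end{equation}
At $p=0$ we read $0/0=0$ and $c/0=\infty$ for $c>0$; this matters only for
$d=3$. If $D(f)$ and $D(g)$ are finite, we put
$D(f,g):=\int_\Sigma\hat f\,\ov{\hat g}\,p^{-2}dp$. This number is real, since
$\hat f(-p)=\ov{\hat f(p)}$ for real $f$.

A \emph{local charge} will mean a real, compactly supported $f\in L^2$ with
$\int_Tf\,dx=0$.

\begin{lemma}\label{lD}
{\rm i)} $D$ is lower semicontinuous for the weak convergence in $L^2$.
\smallskip\\
{\rm ii)} If $f\in L^1\cap L^2$ and $D(f)<\infty$, then $\int_Tf\,dx=0$.
\smallskip\\
{\rm iii)} $D(f)\le C_K\|f\|^2$ for the local charges supported in a compact
set $K$.
\end{lemma}

\begin{proof}
i) By \eqref{D}, $D$ is a supremum of continuous convex functionals.

ii) The function $\hat f$ is continuous, so $\hat f(0)=0$ by the first relation
in \eqref{two}.

iii) The contribution of $\Sigma\setminus B$ is at most $r^{-2}\|f\|^2$. On $B$
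use
\[
|\hat f(p)|=\Big|\int_K(\ex^{ipx}-1)f(x)\,dx\Big|
\le|p|\,\|f\|\Big(\int_K|x|^2dx\Big)^{1/2}.\qedhere
\]
\end{proof}

Let $M$ be the set of all $\psi\in H^1=H^1(T,\mathbb C)$ satisfying \eqref{neu}.
The energy per cell of $(\psi,\ov x)\in M\times T^N$ is
\begin{equation}\label{E}
E(\psi,\ov x):=\kappa\|\nabla\psi\|^2+\frac12D(\rho),\qquad
\rho:=\sum_{j=1}^N\mu_j(\cdot-x_j)+e|\psi|^2 .
\end{equation}
Here $\rho\in L^1\cap L^2$ by \eqref{C1} and the embedding $H^1\subset L^4$.
Since $D(\rho)=\|(-\Delta)^{-1/2}\rho\|^2$, this is the energy of \cite{K}.
Denote by $E^0$ its infimum over $M\times T^N$.

\begin{theorem}\label{t}
Assume \eqref{C1}, \eqref{stand} and $E^0<\infty$. Then
\smallskip\\
{\rm i)} $E$ has a minimizer $(\psi^0,\ov x^0)\in M\times T^N$, with $x^0_1=0$.
\smallskip\\
{\rm ii)} Every minimizer satisfies \eqref{S}--\eqref{F} with some
$\omega^0\in\R$ and a real continuous potential $\phi^0$. Here
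$\psi^0,\phi^0\in H^2_\loc(T)$ and $\nabla\phi^0\in L^2$.
\smallskip\\
{\rm iii)} For all $x\in T$,
\begin{equation}\label{bound}
|\phi^0(x)|\le
\begin{cases}
C(1+|y|)^{1/2},&d=2,\\[1mm]
C\,[\log(2+|y|)]^{1/2},&d=1.
\end{cases}
\end{equation}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Compactness of minimizing sequence}

Let $(\psi_n,\ov x_n)$ be a minimizing sequence, with charge densities
$\rho_n$. The energy is unchanged when $\psi$ and all the ions are translated
together, so we may put the first ion at $0$. If there are other ions, then $T$
is compact by \eqref{stand}. Also, $\psi_n$ is bounded in $H^1$. Hence, along a
subsequence, $\ov x_n\to\ov x^0$, and $\psi_n\to\psi^0$ weakly in $H^1$ and
strongly in $L^2_\loc$.

Define $\rho^0\in L^1\cap L^2$ as in \eqref{P}. The $\rho_n$ converge to
$\rho^0$ in $L^1_\loc$ and are bounded in $L^2$, so they converge weakly in
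$L^2$. By Lemma \ref{lD}~i),
\[
\kappa\|\nabla\psi^0\|^2+\frac12D(\rho^0)\le E^0<\infty .
\]
Lemma \ref{lD}~ii) now gives $\int_T\rho^0dx=0$, which means that
$\psi^0\in M$. This proves item i).

From now on $(\psi^0,\ov x^0)$ is any minimizer, and $\rho^0$ is its charge
density.

\subsection{The Poisson equation}

\begin{lemma}\label{lP}
The integral
\begin{equation}\label{phi}
\phi^0(x):=\int_\Sigma(\ex^{-ipx}-1)\,\frac{\hat\rho^0(p)}{p^2}\,dp
\end{equation}
converges absolutely and defines a real continuous function satisfying
\eqref{bound}. Moreover,
\begin{equation}\label{pair}
\langle\phi^0,f\rangle=D(\rho^0,f)\qquad\mbox{for every local charge $f$,}
\end{equation}
$\nabla\phi^0\in H^1$, and $-\Delta\phi^0=\rho^0$.
\end{lemma}

\begin{proof}
The integrand is bounded by $|x|\,|\hat\rho^0|/|p|$ on $B$, and by
$2|\hat\rho^0|/p^2$ outside $B$. Both majorants are integrable by the
Cauchy--Schwarz inequality: the first since $D(\rho^0)<\infty$, and the second
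by \eqref{two} since $\rho^0\in L^2$. So $\phi^0$ is well defined and
continuous, and the substitution $p\mapsto-p$ shows that it is real. The same
majorants justify Fubini's theorem in $\int_T\phi^0f\,dx$. This gives
\eqref{pair}, because $\int_T(\ex^{-ipx}-1)f(x)\,dx=\ov{\hat f(p)}$ for a local
charge.

Take $f=\partial_l\chi$ in \eqref{pair}, where $\chi$ is any real test function
and $l=1,2,3$. By Plancherel's theorem, the result says that $\nabla\phi^0$ is
the $L^2$ field with
\begin{equation}\label{grad}
\widehat{\nabla\phi^0}(p)=-ip\,\hat\rho^0(p)/p^2 .
\end{equation}
Hence $\nabla\phi^0\in H^1$ and $-\Delta\phi^0=\rho^0$.

Finally, let $d<3$. The integral over $\Sigma\setminus B$ is bounded uniformly
in $x$. On $B$ we have $px=\xi y$. Since
$|\ex^{is}-1|^2\le\min(s^2,4)\le5s^2/(1+s^2)$, the Cauchy--Schwarz inequality
gives
\[
|\phi^0(x)|^2\le C+C\,D(\rho^0)\int_{|\xi|<1}\frac{|y|^2\,d\xi}{1+|y|^2|\xi|^2}.
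\]
The last integral equals $2|y|\arctan|y|$ for $d=2$, and $\pi\log(1+|y|^2)$ for
$d=1$. This proves \eqref{bound}.
\end{proof}

Thus we have item iii), equation \eqref{P}, and $\phi^0\in H^2_\loc$.

\subsection{Variation of the energy}

Let $(\psi,\ov x)\in M\times T^N$ have the charge density $\rho^0+f$, where
$D(f)<\infty$. Expanding the square in \eqref{E}, we get
\begin{equation}\label{var}
0\le E(\psi,\ov x)-E^0
=\kappa\big(\|\nabla\psi\|^2-\|\nabla\psi^0\|^2\big)+D(\rho^0,f)+\frac12D(f).
\end{equation}
We apply this first to a displacement of one ion.

\begin{lemma}\label{lF}
Equations \eqref{F} hold.
\end{lemma}

\begin{proof}
Keep $\psi=\psi^0$ and replace $x^0_j$ by $x^0_j+th$, where $h\in\R^3$ is a unit
vector and $t\in\R$. With $\nu:=\mu_j(\cdot-x^0_j)$, the change $f_t$ of the
density satisfies $\hat f_t=(\ex^{itph}-1)\hat\nu$. Hence
$D(f_t)\le t^2\|\nu\|^2$. Dominated convergence, with the majorant
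$|\hat\rho^0||\hat\nu|/|p|$, and \eqref{grad} give
\[
\lim_{t\to0}\frac{D(\rho^0,f_t)}t
=\int_\Sigma\frac{-iph\,\hat\rho^0}{p^2}\;\ov{\hat\nu}\,dp
=\langle h\cdot\nabla\phi^0,\nu\rangle .
\]
This limit is zero, because \eqref{var} holds for both signs of $t$.
\end{proof}

\subsection{The Schr\"odinger equation}

For $\tau\in C_0^\infty(T,\mathbb C)$ put
\[
L(\tau):=\kappa\langle\nabla\psi^0,\nabla\tau\rangle
+e\langle\phi^0\psi^0,\tau\rangle\in\R .
\]
Since $\psi^0\ne0$, we can fix $\theta\in C_0^\infty(T,\mathbb C)$ with
$\langle\psi^0,\theta\rangle=1$.

\begin{lemma}\label{lS}
Equation \eqref{S} holds with $\hbar\omega^0:=L(\theta)\in\R$.
\end{lemma}

\begin{proof}
Given a test function $\tau$, define a bounded real-linear operator in $L^2$ by
\begin{equation}\label{A}
Av:=\langle v,\theta\rangle\,\tau-\langle v,\tau\rangle\,\theta .
\end{equation}
As $\langle Av,v\rangle=0$, the operators $\ex^{tA}$ preserve the norm. By the
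exponential series, $w_t:=\ex^{tA}\psi^0-\psi^0$ lies in the real span of $\tau$
and $\theta$, and $w_t=tA\psi^0+O(t^2)$ as $t\to0$ in any norm on this
finite-dimensional space. Therefore $\psi^0+w_t\in M$, and the change of the
density,
\[
f_t=e|\psi^0+w_t|^2-e|\psi^0|^2=2e\rRe(\psi^0\ov{w_t})+e|w_t|^2,
\]
is a local charge. Its support lies in a fixed compact set, and
$\|f_t\|=O(|t|)$. So $D(f_t)=O(t^2)$ by Lemma \ref{lD}~iii), while
$D(\rho^0,f_t)=\langle\phi^0,f_t\rangle$ by \eqref{pair}. Now \eqref{var} for
$(\psi^0+w_t,\ov x^0)$ reads
\[
0\le2L(w_t)+\kappa\|\nabla w_t\|^2+e\langle\phi^0,|w_t|^2\rangle+\frac12D(f_t)
=2t\,L(A\psi^0)+O(t^2).
\]
Hence $L(A\psi^0)=0$. Since $A\psi^0=\tau-\langle\psi^0,\tau\rangle\theta$,
this means that
\[
L(\tau)=L(\theta)\,\langle\psi^0,\tau\rangle .
\]
Real and purely imaginary $\tau$ give the real and imaginary parts of \eqref{S}.
\end{proof}

By \eqref{S} and the continuity of $\phi^0$, we have
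$\Delta\psi^0\in L^2_\loc$. Since $\psi^0\in H^1$, it follows that
$\Delta(\chi\psi^0)\in L^2$ for each test function $\chi$, and so
$\chi\psi^0\in H^2$ by Plancherel's theorem. This completes the proof of
Theorem \ref{t}.

\section{3D lattice}

\begin{theorem}\label{t3}
Let $d=3$, let $N$ be arbitrary, and assume \eqref{C1} and $Z>0$. Then
\smallskip\\
{\rm i)} The energy attains its minimum over $M\times T^N$ at some
$(\psi^0,\ov x^0)$.
\smallskip\\
{\rm ii)} Equations \eqref{S}--\eqref{F} hold with $\psi^0\in H^2(T)$, a real
$\phi^0\in H^2(T)$, and $\omega^0\in\R$.
\end{theorem}

\begin{proof}
The cell is compact. So every density $\rho$ in \eqref{E} is a local charge,
and $E^0<\infty$ by Lemma \ref{lD}~iii). Also $H^2_\loc(T)=H^2(T)$. Apply
Theorem \ref{t}.
\end{proof}

To get the normalization $\int_T\phi^0dx=0$ used in \cite{K}, subtract from
$\phi^0$ its mean value. This only shifts $\omega^0$ by a real constant.

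\section{2D and 1D lattices}

Now $N=1$. Conditions II and III of \cite{K} are the cases $d=2$ and $d=1$ of
\begin{equation}\label{C2}
\mbox{\bf Infrared condition.}\qquad
\int_{|\xi|<1}\frac{|\hat\mu_1(0,\xi)+eZ|^2}{|\xi|^2}\,d\xi<\infty ,
\end{equation}
where $\xi\in\R^{3-d}$. As in \cite{K}, the transform in this condition is
normalized by $\hat\mu_1(0,0)+eZ=0$, which agrees with \eqref{FT}.

\begin{theorem}\label{t21}
Let $d=2$ or $d=1$, let $N=1$, and assume \eqref{C1}, \eqref{C2} and $Z>0$. Then
\smallskip\\
{\rm i)} The energy $E(\cdot,0)$ attains a finite minimum over $M$ at some
$\psi^0$.
\smallskip\\
{\rm ii)} Equations \eqref{S}--\eqref{F} hold with $x_1^0=0$,
$\psi^0\in H^2_\loc(T)$, a real $\phi^0\in H^2_\loc(T)$, and $\omega^0\in\R$.
\smallskip\\
{\rm iii)} The potential satisfies \eqref{bound}. In particular,
$|\phi^0(x)|\le C(1+|y|)^{1/2}$ in both cases.
\end{theorem}

\begin{proof}
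Take any test function $\psi\in M$, and put the ion at $0$. Then
\begin{equation}\label{trial}
\hat\rho(p)=\big[\hat\mu_1(p)+eZ\big]+e\int_T(\ex^{ipx}-1)|\psi(x)|^2dx .
\end{equation}
The last term is $O(|p|)$, so $\hat\rho/|p|\in L^2(B)$ by \eqref{C2}. Since
$\rho\in L^2$, we obtain $D(\rho)<\infty$. Hence $E^0<\infty$, and Theorem
\ref{t} applies.
\end{proof}

\begin{remark}
For $d=1$, the bound proved in \cite{K} is $C(1+|y|)^{1/2}$. The logarithmic
bound \eqref{bound} is the one proposed in the final remark of that paper.
\end{remark}

\appendix
\section{Nonnegative ion densities}

Condition \eqref{C2} served only to produce one configuration of finite energy.
If $\mu_1\ge0$, such a configuration always exists.

\begin{lemma}
If $\mu_1\ge0$, then Theorem \ref{t21} holds without condition \eqref{C2}.
\end{lemma}

\begin{proof}
Take a real test function $g$ with $\|g\|=1$, and set
\[
P:=|e|^{-1}\mu_1*g^2,\qquad Q:=|e|^{-1}\mu_1*|\nabla g|^2\in L^1(T).
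\]
The function $P$ is smooth and nonnegative, and $\int_TP\,dx=Z$. The
Cauchy--Schwarz inequality gives $|\nabla P|^2\le4PQ$, so
$|\nabla\sqrt{P+\ve}\,|^2\le Q$ for $\ve>0$. Letting $\ve\to0$, we find that
$\psi:=\sqrt P\in M$. With the ion at $0$, the corresponding density satisfies
$\hat\rho=\hat\mu_1\,(1-\widehat{g^2})=O(|p|)$. Hence $E^0<\infty$, and Theorem
\ref{t} applies.
\end{proof}

For example, the lemma covers $\mu_1(x)=(1+|y|)^{-3/2}$ for $d=2$. Condition
\eqref{C2} fails for this density, since
$\hat\mu_1(0,0)-\hat\mu_1(0,\xi)\ge c|\xi|^{1/2}$ for $|\xi|<1$, with $c>0$.

\begin{thebibliography}{99}

\bibitem{AF}
R.\,A. Adams, J.\,J.\,F. Fournier, Sobolev Spaces, 2nd ed.,
Elsevier/Academic Press, Amsterdam, 2003.

\bibitem{BLMM}
B. Bensiali, S. Lahbabi, A. Maichine, O. Mirinioui,
On density functional theory models for one-dimensional homogeneous materials,
arXiv:2312.17036.

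\bibitem{BL}
X. Blanc, C. Le Bris, Thomas--Fermi type theories for polymers and thin films,
{\em Adv. Differential Equations} {\bf 5} (2000), no.~7--9, 977--1032.

\bibitem{Cao}
L.-L. Cao, Mean-field stability for the junction of quasi 1D systems with
Coulomb interactions, arXiv:1903.01127.

\bibitem{CLL}
I. Catto, C. Le Bris, P.-L. Lions, On some periodic Hartree-type models for
crystals, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 19} (2002),
no.~2, 143--190.

\bibitem{GLM}
D. Gontier, S. Lahbabi, A. Maichine,
Density functional theory for two-dimensional homogeneous materials,
arXiv:2102.12987.

\bibitem{HJO}
T. Helgaker, P. J{\o}rgensen, J. Olsen, Molecular Electronic-Structure Theory,
Wiley, Chichester, 2000.

\bibitem{K}
A.\,I. Komech, On the crystal ground state in the Schr\"odinger--Poisson model,
{\em SIAM J. Math. Anal.} {\bf 47} (2015), no.~2, 1001--1021.
We refer to the version arXiv:1310.3084.

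\bibitem{KK}
A. Komech, E. Kopylova, On stability of solid state in the
Schr\"odinger--Poisson--Newton model, arXiv:2101.05315.

\bibitem{Sp}
F. Spitzer, Principles of Random Walk, 2nd ed., Springer, New York, 1976.

\end{thebibliography}
\end{document}
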